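\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\red}{\operatorname{red}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Precedence-Constrained Min-Sum Set Cover and AND/OR-Scheduling\\ Are Equivalent to Red-Blue Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that three problems have the same approximability, up to polylogarithmic factors: precedence-constrained min-sum set cover, single-machine scheduling with one layer of OR-precedence constraints and arbitrary AND-precedence constraints, and red-blue set cover. This gives an $\tilde{\mathcal{O}}(n^{1/3})$-approximation algorithm for the first two problems, for which the best ratios in terms of $n$ were $\mathcal{O}(\sqrt{n})$ and $n$, respectively. The algorithm also handles release dates and covering requirements. We further prove that precedence-constrained min-sum set cover is NP-hard to approximate within $2^{\log^{1-\varepsilon} n}$, which answers a question of Munagala et al.\ in the negative, and that a ratio of $n^{1/4-\varepsilon}$ would refute the hypergraph dense-versus-random conjecture. The equivalence extends to any fixed number of OR-layers, where it yields the first sublinear approximation ratios.
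\end{abstract}

\noindent\textbf{\sffamily MSC classes:} 90B35; 68W25; 68Q17

\section{Introduction}\label{sec:intro}

Let $N$ be a set of $n\geq 2$ jobs with processing times $p_j \geq 0$ and weights $w_j \geq 0$, and let $G=(N,E_\wedge \dot\cup E_\vee)$ be an acyclic directed graph. The jobs are processed one at a time on a single machine. Job $j$ has to wait for all of its \emph{AND-predecessors}, which are the jobs $i$ with $(i,j)\in E_\wedge$. It also has to wait for $\kappa(j)$ of its \emph{OR-predecessors} $\PP(j):=\{i \mid (i,j)\in E_\vee\}$. Unless stated otherwise, $\kappa(j)=\min\{1,\abs{\PP(j)}\}$. The objective is to minimize $\sum_j w_jC_j$, where $C_j$ is the completion time of $j$.

The \emph{OR-depth} of an instance is the largest number of arcs of $E_\vee$ on a directed path. OR-depth zero is the classical problem $1\,|\,prec\,|\,\sum w_jC_j$, which has a $2$-approximation~\cite{HSSW}. For OR-depth one, the jobs split into two sets $N=A\dot\cup B$ such that $E_\vee\subseteq A\times B$ and no arc leads from $B$ to $A$. Happach and Schulz~\cite{HS} introduced this case as a common generalization of several covering problems and denoted it by $1\,|\,ao\text{-}prec=A\dot\vee B\,|\,\sum w_jC_j$. They gave a $(2\Delta+\varepsilon)$-approximation, where $\Delta=\max_b\abs{\PP(b)}$. Since $\Delta$ may be of order $n$, this does not improve in the worst case on the $n$-approximation of Erlebach, K\"a\"ab and M\"ohring~\cite{EKM}. This paper is about the approximability of these problems when $\Delta$ is unrestricted.

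A \emph{randomized $\rho$-approximation} runs in polynomial time, always returns a feasible solution, and is within a factor $\rho$ of the optimum with probability at least $\frac12$. Repetition makes the failure probability exponentially small. The notation $\tilde{\mathcal{O}}$ hides factors that are polylogarithmic in the total number of jobs, vertices, sets and elements. We write $p(X):=\sum_{j\in X}p_j$ and $w(X):=\sum_{j\in X}w_j$, and $H_q$ is the $q$-th harmonic number.

\paragraph*{Precedence-Constrained Min-Sum Set Cover.}
In \emph{min-sum set cover} (MSSC), the vertices of a hypergraph $(V,\mathcal{E})$ are to be ordered. Each hyperedge pays the position of its first vertex, and the total payment is minimized. The greedy algorithm has ratio $4$, and no better ratio is possible unless P\,=\,NP~\cite{FLT}. Munagala et al.~\cite{MBMW} obtained the same ratio for the weighted version, \emph{pipelined set cover}. They asked whether a constant ratio remains possible if the ordering has to extend a given partial order on $V$.

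With unit weights and costs, this problem is called \emph{precedence-constrained MSSC}. It is the scheduling problem above with $A=V$, $B=\mathcal{E}$, $p_a=w_b=1$ and $w_a=p_b=0$. McClintock, Mestre and Wirth~\cite{MMW} gave a $4\sqrt{\abs V}$-approximation. They also ruled out ratios of $\mathcal{O}(\abs V^{1/12-\varepsilon})$ under the planted dense subgraph conjecture~\cite{CNW}. In \emph{generalized} MSSC~\cite{AGY}, a hyperedge has to wait for a prescribed number of its vertices. This corresponds to \emph{covering requirements} $\kappa(b)\in\{1,\dots,\abs{\PP(b)}\}$ for the jobs in $B$.

\paragraph*{Red-Blue Set Cover.}
An instance of \emph{red-blue set cover} (RBSC)~\cite{CDKM} consists of $m$ sets of red and blue elements. One has to select sets that contain all blue elements and, together, as few red elements as possible. RBSC is the case $t=3$ of the \emph{minimum monotone satisfying assignment} problem MMSA$_t$. Its input is a circuit with $t$ alternating layers of AND- and OR-gates and an AND-gate at the root. It asks for a satisfying assignment with the fewest true variables or, in the weighted version, with true variables of least total weight. We use four known results.
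\begin{enumerate}[(R1)]
\item RBSC with $m$ sets, $r$ red elements and $k$ blue elements has an $\mathcal{O}(m^{1/3}\log^{4/3} r\,\log k)$-approximation (Chlamt\'a\v{c}, Makarychev and Vakilian~\cite{CMV}).
\item For fixed $t\geq4$, MMSA$_t$ with $s$ gates and variables has an $\tilde{\mathcal{O}}(s^{1-\delta})$-approximation, where $\delta=\frac13\, 2^{3-\lceil t/2\rceil}$~\cite{CMV}.
\item For every $\varepsilon>0$, it is NP-hard to approximate RBSC instances of size $s$ within $2^{\log^{1-\varepsilon}s}$~\cite{DS,CDKM}.
\item Under the hypergraph dense-versus-random conjecture of~\cite{CDM}, RBSC has no $\mathcal{O}(m^{1/4-\varepsilon})$-approximation for any $\varepsilon>0$~\cite{CMV}. The instances in this reduction have $k\leq m$ blue elements. We take the conjecture to include randomized algorithms.
\end{enumerate}

\paragraph*{New Approximation Algorithms and Lower Bounds.}
Our main result says that the sequencing aspect of the above problems, the AND-constraints among the jobs in $B$, and the covering requirements affect approximability only by polylogarithmic factors.

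\begin{theorem}\label{thm:equivalence}
For every $\gamma\geq0$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item RBSC has a randomized $\tilde{\mathcal{O}}(m^\gamma)$-approximation.
\item $1\,|\,r_j,\,ao\text{-}prec=A\dot\vee B\,|\,\sum w_jC_j$ with covering requirements has a randomized $\tilde{\mathcal{O}}(\abs A^\gamma)$-approximation.
\item Precedence-constrained MSSC has a randomized $\tilde{\mathcal{O}}(\abs V^\gamma)$-approximation.
\end{enumerate}
\end{theorem}

Here $r_j$ stands for release dates. The equivalence preserves the exponent $\gamma$, so both upper and lower bounds carry over. The algorithmic consequence is the following.

\begin{theorem}\label{thm:algorithm}
There is a randomized $\mathcal{O}(\abs A^{1/3}\log^{16/3}n)$-approximation algorithm for $1\,|\,r_j,\allowbreak\,ao\text{-}prec=A\dot\vee B\,|\,\sum w_jC_j$ with covering requirements. In particular, MSSC, pipelined set cover and generalized MSSC with precedence constraints can be approximated within $\tilde{\mathcal{O}}(\abs V^{1/3})$.
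\end{theorem}

The first part of the next theorem answers the question of Munagala et al.\ assuming only P\,$\neq$\,NP. The second part raises the conditional exponent of~\cite{MMW} from $\frac1{12}$ to $\frac14$, under the hypergraph version of the dense subgraph assumption.

\begin{theorem}\label{thm:hardness}
Let $\varepsilon>0$, and consider precedence-constrained MSSC on partial orders of height two.
\begin{enumerate}[(a)]
\item Unless P\,=\,NP, there is no $2^{\log^{1-\varepsilon}n}$-approximation, where $n=\abs V+\abs{\mathcal{E}}$.
\item Under the hypergraph dense-versus-random conjecture, there is no $\mathcal{O}(\abs V^{1/4-\varepsilon})$-approximation.
\end{enumerate}
\end{theorem}

\paragraph*{Deeper Precedence Graphs.}
An equivalence of the same kind holds for every OR-depth.

\begin{theorem}\label{thm:depth}
Fix $h\geq2$. Weighted MMSA$_{2h+1}$ is a special case of scheduling with OR-depth at most $h$. Conversely, a $\rho$-approximation for weighted MMSA$_{2h+1}$ on circuits with $\mathcal{O}(n)$ gates and variables gives a randomized $\mathcal{O}(\rho\log^3n)$-approximation for scheduling $n$ jobs with OR-depth $h$. With $\delta:=\frac43\,2^{-h}$, the scheduling problem therefore has a randomized approximation ratio of
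\[
\tilde{\mathcal{O}}\big(n^{1-\delta}\big)\ \text{ if all } p_j\in\{0,1\},\qquad\text{and}\qquad \tilde{\mathcal{O}}\big(n^{1-\delta/(2-\delta)}\big)\ \text{ in general.}
\]
\end{theorem}

To our knowledge, no ratio sublinear in $n$ was known for the weighted problem at any positive OR-depth. We do not determine the best exponent in Theorem~\ref{thm:equivalence}, and we do not improve on (R1) or (R2). These algorithms enter our results as subroutines.

\paragraph*{Related Work on Scheduling Problems.}
Erlebach et al.~\cite{EKM} proved almost-polynomial hardness for general AND/OR-networks. Szyfelbein and Dereniowski~\cite{SD} recently studied precedence-constrained covering and decision tree problems through dense precedence-closed subfamilies, as in~\cite{MMW}, and obtained polylogarithmic ratios for out-forests. Without precedence constraints, the ratio for generalized MSSC was lowered to $4.642$~\cite{BBFT}, to $4.509$~\cite{BZ}, and recently to $4$~\cite{Tight}.

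\paragraph*{Our Techniques.}
The greedy algorithms of~\cite{FLT,MMW,HHL} repeatedly schedule a set of jobs with a large ratio of weight to processing time. With AND-constraints inside $B$, the completed weight is not a coverage function, and it is unclear how to find such a set. We instead credit partial progress towards a job, relative to what the job still lacks. This residual scoring is due to Azar and Gamzu~\cite{AG} and was used for sets of items by Im, Nagarajan and van der Zwaan~\cite{INZ}. In Section~\ref{sec:greedy}, we show that maximizing this score reduces to a hitting problem on $A$ alone. The reduction turns partial covering into full covering by forming random groups, as in the reduction from minimum $k$-union in~\cite{CMV}. Section~\ref{sec:depth} identifies the hitting problem with RBSC and MMSA.

The difficulty in the opposite direction is that every vertex of an MSSC instance has unit cost, whereas the sets of an RBSC instance are free. Making red elements expensive by copying them blows up the instance and loses the exponent. In Section~\ref{sec:hardness}, we use minimum cuts to isolate subinstances in which the two kinds of cost are balanced. Sampling then leaves only $\mathcal{O}(m)$ vertices.

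\section{A Greedy Algorithm for AND/OR-Scheduling}\label{sec:greedy}

In this section there are no release dates, and $N=A\dot\cup B$ is any partition such that no arc leads from $B$ to $A$ and every arc of $E_\vee$ starts in $A$. Jobs in $A$ may have OR-predecessors, and jobs in $B$ may have covering requirements.

Let $U(j)$ consist of $j$ and all jobs from which $j$ can be reached along arcs of $E_\wedge$. We call $F\subseteq N$ a \emph{starting set} if $U(j)\subseteq F$ and $\abs{\PP(j)\cap F}\geq\kappa(j)$ for all $j\in F$. A union of starting sets is a starting set. In a feasible schedule, the jobs completed by time $t$ form a starting set of processing time at most $t$. If $F\subseteq F'$ are starting sets, then any feasible schedule of $F$ stays feasible when we append $F'\setminus F$ in a topological order of $G$.

We reduce the scheduling problem to the following \emph{hitting problem}. Given nonempty \emph{targets} $Q_1,\dots,Q_K\subseteq A$, find a starting set $Y\subseteq A$ that meets every target and minimizes $p(Y)$.

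A set $X\subseteq N$ is \emph{admissible} if $X\cap A$ is a starting set. No condition is imposed on $X\cap B$, so time may be reserved for a job in $B$ before it is available. For $b\in B$, let $\kappa_X(b):=\max\{0,\kappa(b)-\abs{\PP(b)\cap X}\}$. The \emph{deficit} of a job $j$ is
\begin{equation}\label{eq:deficit}
d_j(X):=\abs{U(j)\setminus X}+\sum_{b\in U(j)\cap B}\kappa_X(b).
\end{equation}
It is an integer between $0$ and $2n^2$, and it does not increase as $X$ grows. Let $F(X):=\{j\mid d_j(X)=0\}$.

\begin{lemma}\label{lem:starting}
If $X$ is admissible, then $F(X)$ is a starting set contained in $X$. It includes every starting set contained in $X$.
\end{lemma}

\begin{proof}
The inclusion $F(X)\subseteq X$ holds because $j\in U(j)$. The last claim is immediate from~\eqref{eq:deficit}, and it implies $X\cap A\subseteq F(X)$. Now let $j\in F(X)$. Every $i\in U(j)$ satisfies $U(i)\subseteq U(j)$, so $d_i(X)=0$. Moreover, $\abs{\PP(j)\cap X}\geq\kappa(j)$. For $j\in A$ this follows from admissibility, and for $j\in B$ from $d_j(X)=0$. Finally, $\PP(j)\cap X\subseteq X\cap A\subseteq F(X)$.
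\end{proof}

For admissible sets $X$ and $Y$, the \emph{gain} of $Y$ is
\begin{equation}\label{eq:gain}
g_X(Y):=\sum_{j\notin F(X)}w_j\,\frac{d_j(X)-d_j(X\cup Y)}{d_j(X)}.
\end{equation}
We say that $Y$ is \emph{$\alpha$-greedy} for $X$ if $g_X(Y)>0$ and if $p(Y)/g_X(Y)\leq\alpha\,p(Y')/g_X(Y')$ for all admissible $Y'$ of positive gain.

Algorithm~1 starts with $X_0=\emptyset$. As long as $W_l:=w(N\setminus F(X_{l-1}))$ is positive, iteration $l$ chooses an $\alpha$-greedy set $Y_l$ for $X_{l-1}$, puts $X_l:=X_{l-1}\cup Y_l$, and appends $F(X_l)\setminus F(X_{l-1})$ to the schedule in topological order. The remaining jobs have weight zero and are appended at the end in topological order. By Lemma~\ref{lem:starting}, the schedule is feasible. A set of positive gain is not contained in $X_{l-1}$, so there are at most $n$ iterations.

\begin{lemma}\label{lem:greedy}
The schedule of Algorithm~1 has objective value at most $4\alpha H_{2n^2}\cdot\OPT$.
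\end{lemma}

\begin{proof}
Fix an optimal schedule $C^*$, and let $R(t):=\sum_{j:\,C^*_j>t}w_j$, so that $\int_0^\infty R(t)\,dt=\OPT$. For $x>0$, put $\tau(x):=\min\{t\geq0\mid R(t)\leq x/2\}$. The function $\tau$ is non-increasing, and $\tau(x)>t$ holds exactly if $x<2R(t)$. Hence
\begin{equation}\label{eq:tau}
\int_0^\infty\tau(x)\,dx=2\,\OPT.
\end{equation}

Consider iteration $l$, and write $g_l:=g_{X_{l-1}}(Y_l)$. The set $Y^*:=\{j\mid C_j^*\leq\tau(W_l)\}$ is a starting set with $p(Y^*)\leq\tau(W_l)$. By Lemma~\ref{lem:starting}, each of its jobs has deficit zero with respect to $X_{l-1}\cup Y^*$. The gain of $Y^*$ is therefore at least $W_l-R(\tau(W_l))\geq W_l/2$. Since $Y_l$ is $\alpha$-greedy,
\begin{equation}\label{eq:step}
p(Y_l)\,W_l\leq2\alpha\,\tau(W_l)\,g_l.
\end{equation}

For a job $j$ of positive weight, let $l(j)$ be the iteration in which it is scheduled. Since $F(X_l)\subseteq X_l$, we have $C_j\leq\sum_{l\leq l(j)}p(Y_l)$. Together with~\eqref{eq:step} and~\eqref{eq:gain}, this gives
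\[
\sum_jw_jC_j\leq\sum_lp(Y_l)W_l\leq2\alpha\sum_{j:\,w_j>0}w_j\sum_{l\leq l(j)}\tau(W_l)\,\frac{d_j(X_{l-1})-d_j(X_l)}{d_j(X_{l-1})}.
\]
For $l\leq l(j)$, we have $\tau(W_l)\leq\tau(W_{l(j)})$. The deficits of $j$ form a non-increasing sequence of integers that starts at $2n^2$ or below, so the fractions add up to at most $H_{2n^2}$. Therefore,
\[
\sum_jw_jC_j\leq2\alpha H_{2n^2}\sum_l(W_l-W_{l+1})\,\tau(W_l)\leq2\alpha H_{2n^2}\int_0^{W_1}\tau(x)\,dx,
\]
and the claim follows from~\eqref{eq:tau}.
\end{proof}

It remains to find greedy sets. We isolate the grouping step, because it is needed again in Section~\ref{sec:hardness}.

\begin{lemma}\label{lem:groups}
Let $1\leq K\leq q$ be integers, let $\ell:=\ln(4q)$, and let $K':=\max\{1,\lfloor K/\ell\rfloor\}$. Then $K'\geq K/(2\ell)$. If each of at least $K$ marked objects is put into one of $K'$ groups, independently and uniformly at random, then every group receives a marked object with probability at least $\frac34$.
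\end{lemma}

\begin{proof}
The first claim holds because $\max\{1,\lfloor x\rfloor\}\geq x/2$. The second is trivial if $K'=1$. Otherwise, a fixed group is missed with probability at most $e^{-K/K'}\leq e^{-\ell}=1/(4q)$, and $K'\leq q$.
\end{proof}

\begin{lemma}\label{lem:oracle}
Suppose that the hitting problem with at most $q:=n+\sum_{b\in B}\kappa(b)$ targets has a randomized $\rho$-approximation. Then, for any admissible $X$ with $w(N\setminus F(X))>0$, an $\mathcal{O}(\rho\log^2n)$-greedy set can be found in polynomial time with probability at least $1-\frac1{2n}$.
\end{lemma}

\begin{proof}
For $i\in N$, let $\pi_i$ be the sum of $w_j/d_j(X)$ over all $j\notin F(X)$ with $i\in U(j)$. Substituting~\eqref{eq:deficit} into~\eqref{eq:gain} gives
\begin{equation}\label{eq:expand}
g_X(Y)=\sum_{i\in Y\setminus X}\pi_i+\sum_{b\in B}\pi_b\,\min\big\{\abs{\PP(b)\cap(Y\setminus X)},\ \kappa_X(b)\big\}.
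\end{equation}
The second sum depends only on $Y\cap A$. So both $p(Y)$ and $g_X(Y)$ are additive over the parts $Y\cap A$ and $\{b\}$, $b\in Y\cap B$. Each of these parts is admissible. Hence the minimum of $p/g_X$ is attained by a single job of $B$ or by a starting set $Y^*\subseteq A$. We try all single jobs of $B$, and assume from now on that the second case holds.

We first replace~\eqref{eq:expand} by a coverage function. Every $a\in A\setminus X$ defines an \emph{item} $\{a\}$ of value $\pi_a$. For every $b$ with $\kappa_X(b)\geq1$, we throw the jobs of $\PP(b)\setminus X$ into $\kappa_X(b)$ bins, independently and uniformly at random. Each nonempty bin is an item of value $\pi_b$. There are at most $q\leq2n^2$ items, and each is a subset of $A$. For $Y\subseteq A$, let $v(Y)$ be the total value of the items that $Y$ meets. By~\eqref{eq:expand}, we always have $v(Y)\leq g_X(Y)$. If $x$ jobs are thrown into $\kappa$ bins, then the expected number of nonempty bins is $\kappa(1-(1-1/\kappa)^x)\geq(1-1/e)\min\{x,\kappa\}$. Thus $\mathbb{E}[v(Y^*)]\geq g_X(Y^*)/2$. Since $v(Y^*)\leq g_X(Y^*)$, the event
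\begin{equation}\label{eq:hash}
v(Y^*)\geq g_X(Y^*)/4
\end{equation}
has probability at least $\frac13$.

Assume~\eqref{eq:hash}, and let $z_1\geq z_2\geq\cdots$ be the values of the items met by $Y^*$. Some index $K$ satisfies $Kz_K\geq v(Y^*)/H_q$, since otherwise the values would add up to less than $v(Y^*)$. We try all of the at most $q^2$ possibilities for the pair $(K,z_K)$. We distribute the items of value at least $z_K$ at random over $K'$ groups, with $K'$ and $\ell$ as in Lemma~\ref{lem:groups}. The union of the items in a group is a target. If no target is empty, we run the algorithm for the hitting problem and obtain a set $Y$.

With probability at least $\frac34$, the set $Y^*$ meets every target. In that case, $p(Y)\leq\rho\,p(Y^*)$ holds with probability at least $\frac12$. The set $Y$ meets an item from each of the $K'$ groups, and so
\[
g_X(Y)\geq v(Y)\geq K'z_K\geq\frac{Kz_K}{2\ell}\geq\frac{g_X(Y^*)}{8\ell H_q}.
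\]
One trial thus produces an $8\rho\ell H_q$-greedy set with probability at least $\frac18$. We run $\mathcal{O}(\log n)$ trials and return the candidate of positive gain with the least ratio $p/g_X$. The set $N$ is included among the candidates, so that one of positive gain always exists.
\end{proof}

A union bound over the iterations of Algorithm~1 gives the reduction we are after.

\begin{corollary}\label{cor:reduction}
A randomized $\rho$-approximation for the hitting problem with at most $n+\sum_{b\in B}\kappa(b)$ targets gives a randomized $\mathcal{O}(\rho\log^3n)$-approximation for the scheduling problem.
\end{corollary}

\section{Precedence Graphs of Bounded OR-Depth}\label{sec:depth}

\subsection{One Layer of OR-Constraints}

Let $E_\vee\subseteq A\times B$ and $m:=\abs A$. The starting sets in $A$ are then exactly the unions of sets $U(a)$ with $a\in A$.

\begin{lemma}\label{lem:rbsc}
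A $\rho$-approximation for RBSC with at most $m$ sets, $m^2$ red elements and $K$ blue elements gives a $(\rho+1)$-approximation for the hitting problem with $K$ targets.
\end{lemma}

\begin{proof}
Let $Y^*$ be an optimal solution of the hitting problem. We guess $P:=\max_{a\in Y^*}p_a$ by trying all $m$ possibilities. We then discard every $a\in A$ for which $U(a)$ contains a job longer than $P$. The remaining jobs form a starting set that contains $Y^*$. If $P=0$, this set is optimal.

Otherwise, create a blue element for each target, and $\lfloor mp_i/P\rfloor\leq m$ red elements for each remaining job $i$. Each remaining job $a$ defines a set $S_a$. It consists of the targets that contain $a$ and the red elements of all jobs in $U(a)$. The family $\{S_a\mid a\in Y^*\}$ covers all blue elements and has at most $m\,p(Y^*)/P$ red elements. Let $\{S_a\mid a\in A'\}$ be a $\rho$-approximate cover, and put $Y:=\bigcup_{a\in A'}U(a)$. This is a starting set that meets every target. Rounding down loses less than one red element per job, so
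\[
p(Y)\leq\frac Pm\Big(\rho\,\frac{m\,p(Y^*)}{P}+m\Big)=\rho\,p(Y^*)+P\leq(\rho+1)\,p(Y^*).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:release}
Release dates can be removed at the expense of a factor of $3$ in the approximation ratio and a factor of $2$ in $\abs A$ and $\abs B$.
\end{lemma}

\begin{proof}
Let $t_1<t_2<\cdots$ be the distinct positive release dates of the jobs in $A$, and let $t_0:=0$. Add to $A$ an AND-chain of jobs with weight zero and processing times $t_i-t_{i-1}$. Make the $i$-th of them an AND-predecessor of every job in $A$ with release date $t_i$. Do the same for $B$ with a second chain, and drop the release dates.

No feasible schedule of the new instance starts a job before its former release date. Replacing the new jobs by idle time therefore gives a feasible schedule of the original instance with the same value. Conversely, take an optimal schedule $C^*$ of the original instance, remove its idle time, and insert each new job as late as the precedence constraints allow. All jobs up to and including $j$ have release dates of at most $C_j^*$. So each of the two chains delays $j$ by at most $C^*_j$.
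\end{proof}

Corollary~\ref{cor:reduction} and Lemmas~\ref{lem:rbsc} and~\ref{lem:release} prove that (i) implies (ii) in Theorem~\ref{thm:equivalence}. The RBSC instances that occur have $\mathcal{O}(\abs A)$ sets and $\mathcal{O}(n^2)$ elements. On such instances, (R1) gives $\rho=\mathcal{O}(\abs A^{1/3}\log^{7/3}n)$. This proves Theorem~\ref{thm:algorithm}.

\subsection{Several Layers of OR-Constraints}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Given a circuit for weighted MMSA$_{2h+1}$, introduce a job for every variable, with the weight of the variable as its processing time. Introduce a job of length zero for every gate. The wires that enter AND-gates form $E_\wedge$, and those that enter OR-gates form $E_\vee$. The root has weight one and all other jobs have weight zero. The OR-depth is at most $h$. The variables scheduled before the root form a satisfying assignment, and every satisfying assignment gives a schedule whose value is at most its weight. This proves the first claim.

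For the converse, let the \emph{level} of a job be the largest number of OR-arcs on a path that ends in it. Let $B$ consist of the jobs of level $h$, and let $A:=N\setminus B$. Levels do not decrease along AND-arcs and increase along OR-arcs. So this partition is of the kind required in Section~\ref{sec:greedy}. As $\kappa\leq1$, Corollary~\ref{cor:reduction} needs at most $2n$ targets.

We express the hitting problem as a circuit. For each $a\in A$ there is a variable $x_a$ of weight $p_a$ and a gate $G_a$. If $\PP(a)\neq\emptyset$, there is also a gate $O_a$. These gates are
\[
O_a:=\bigvee_{i\in\PP(a)}G_i,\qquad G_a:=\bigwedge_{i\in U(a)}x_i\ \wedge\bigwedge_{i\in U(a):\,\PP(i)\neq\emptyset}O_i,
\]
and the root computes $\bigwedge_{k=1}^K\bigvee_{a\in Q_k}G_a$. If $a$ has level $l\leq h-1$, we place $G_a$ at height $2l+1$ and $O_a$ at height $2l$. The OR-gates of the targets get height $2h$, and the root gets height $2h+1$. After inserting $\mathcal{O}(hn)$ gates of fan-in one, every wire joins consecutive layers. This is an instance of weighted MMSA$_{2h+1}$.

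Let $x$ be a satisfying assignment, and let $Y:=\{a\mid G_a\text{ is true}\}$. For $i\in U(a)$, the inputs of $G_i$ are among those of $G_a$. Hence $Y$ is a starting set. It meets every target, and $p(Y)$ is at most the weight of $x$. Conversely, let $Y$ be feasible for the hitting problem, and set $x_a$ to true exactly for $a\in Y$. By induction along a topological order, $G_a$ is true for all $a\in Y$, so the circuit is satisfied. The second claim now follows from Corollary~\ref{cor:reduction}.

If all $p_j\in\{0,1\}$, we fix the variables of weight zero to true and apply (R2) with $t=2h+1$. Its parameter is $\frac13\,2^{2-h}=\delta$.

For general processing times, put $\sigma:=n^{1-\delta/(2-\delta)}$, so that $(n^2/\sigma)^{1-\delta}=\sigma$. An optimal assignment of weight zero is easy to detect, so assume that the optimal weight is positive. It lies between $P$ and $nP$ for one of the variable weights $P$. We can thus guess a number $L$ between the optimal weight and twice this weight. Fix the variables of weight greater than $L$ to false. Fix those of weight at most $\sigma L/n$ to true, which costs at most $\sigma L$. Replace every other variable $x_a$ by a conjunction of $\lceil np_a/(\sigma L)\rceil\leq2np_a/(\sigma L)$ unweighted variables. These conjunctions merge into the lowest layer of AND-gates.

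The new circuit has $\mathcal{O}(n^2/\sigma)$ gates and variables, and its optimum is at most $2n/\sigma$. So (R2) finds a satisfying assignment with at most $\tilde{\mathcal{O}}(\sigma)\cdot n/\sigma$ true variables. We set $x_a$ to true if all of its replacements are true. The resulting weight is at most $\sigma L/n$ per true replacement, and hence $\tilde{\mathcal{O}}(\sigma)L$ in total. We conclude with Corollary~\ref{cor:reduction}.
\end{proof}

\section{Lower Bounds for Precedence-Constrained Min-Sum Set Cover}\label{sec:hardness}

Consider an instance of RBSC with $m$ sets and $k$ blue elements. For a family $\mathcal{Y}$ of sets, let $\red(\mathcal{Y})$ be the set of red elements in its union. Let $\mathcal{S}^*$ be an optimal cover. We assume $\red(\mathcal{S}^*)\neq\emptyset$, since otherwise the sets without red elements form a cover. We replace every red element by $m$ copies, which multiplies all objective values by $m$. From now on,
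\[
R:=\abs{\red(\mathcal{S}^*)}\geq m.
\]
We begin with a direct reduction, which is deterministic but increases the size of the instance polynomially.

\begin{proof}[Proof of Theorem~\ref{thm:hardness}(a)]
Let the vertices be the sets and the red elements, and let every red element precede the sets that contain it. For each of the $k'$ blue elements not yet covered, the sets that contain it form a hyperedge. An ordering that begins with $\red(\mathcal{S}^*)$ and $\mathcal{S}^*$ has value at most $k'(R+m)\leq2k'R$. An $\alpha$-approximate ordering thus covers at least half of the hyperedges within its first $4\alpha R$ positions.

Take the shortest prefix that covers half of the hyperedges. It contains all red elements of its sets, so these sets have at most $4\alpha R$ red elements. After at most $\log_2k+1$ repetitions, all blue elements are covered. This is an $\mathcal{O}(\alpha\log(2k))$-approximation for RBSC. If the original instance has size $s$, then the MSSC instances have $\mathcal{O}(s^2)$ vertices and hyperedges. For $\alpha=2^{\log^{1-\varepsilon}n}$ and large $s$, the ratio for RBSC is below $2^{\log^{1-\varepsilon/2}s}$. By (R3), this implies P\,=\,NP.
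\end{proof}

To preserve the exponent, we have to make do with $\mathcal{O}(m)$ vertices. The next lemma finds a scale $\lambda$ at which two things hold. In units of $\lambda$, only $m$ red elements are relevant. Moreover, charging one unit per set raises the cost of a substantial part of $\mathcal{S}^*$ to at most $3R/\lambda$ units. Let $I:=\lceil\log_2m\rceil+1$ and $\lambda_i:=2^iR/m\geq1$ for $i=0,\dots,I$.

\begin{lemma}\label{lem:scales}
Given $R$, one can compute in polynomial time families of sets $\mathcal{X}_0,\dots,\mathcal{X}_I$ with $\abs{\red(\mathcal{X}_i)}\leq\lambda_im$ such that the following holds. For any $k'$ blue elements, there are an index $i$ and a family $\mathcal{T}\subseteq\mathcal{S}^*\cap\mathcal{X}_i$ with $\abs{\mathcal{T}}\leq2R/\lambda_i$ that covers at least $k'/(I+1)$ of them.
\end{lemma}

\begin{proof}
Let $\mathcal{X}_i$ maximize $\lambda_i\abs{\mathcal{X}}-\abs{\red(\mathcal{X})}$ over all families $\mathcal{X}$. This is a maximum closure problem and is solved by a minimum cut computation~\cite{Picard}. Comparing $\mathcal{X}_i$ with the empty family gives $\abs{\red(\mathcal{X}_i)}\leq\lambda_im$. Comparing it with $\mathcal{X}_i\cup\mathcal{S}^*$ gives
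\begin{equation}\label{eq:outside}
\lambda_i\,\abs{\mathcal{S}^*\setminus\mathcal{X}_i}\leq\abs{\red(\mathcal{S}^*)\setminus\red(\mathcal{X}_i)}\leq R.
\end{equation}
Since $\lambda_I>R$, it follows that $\mathcal{S}^*\subseteq\mathcal{X}_I$. Let $\mathcal{T}_i$ consist of those sets of $\mathcal{S}^*$ that lie in $\mathcal{X}_i$ but in no earlier family. Then $\abs{\mathcal{T}_0}\leq m=R/\lambda_0$. For $i\geq1$, inequality~\eqref{eq:outside} gives $\abs{\mathcal{T}_i}\leq R/\lambda_{i-1}=2R/\lambda_i$. The $I+1$ families $\mathcal{T}_i$ together cover all blue elements, so one of them is as required.
\end{proof}

Fix $i$ and $\mathcal{T}$ as in Lemma~\ref{lem:scales}, and write $\mathcal{X}:=\mathcal{X}_i$ and $\lambda:=\lambda_i$. Let $Z$ contain each element of $\red(\mathcal{X})$ independently with probability $1/\lambda$. For $\mathcal{Y}\subseteq\mathcal{X}$, define
\[
c(\mathcal{Y}):=\abs{\mathcal{Y}}+\abs{\red(\mathcal{Y})\cap Z}.
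\]
The sample $Z$ is too small to estimate $\abs{\red(\mathcal{Y})}$ for all $\mathcal{Y}$ at once. However, the term $\abs{\mathcal{Y}}$ makes up for the error.

\begin{lemma}\label{lem:sample}
With probability at least $\frac12$, we have $\abs Z\leq12m$, $c(\mathcal{T})\leq14R/\lambda$, and
\begin{equation}\label{eq:uniform}
\abs{\red(\mathcal{Y})}\leq16\lambda\ln(2m)\,c(\mathcal{Y})\qquad\text{for all }\mathcal{Y}\subseteq\mathcal{X}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathbb{E}[\abs Z]\leq m$ and $\mathbb{E}[\abs{\red(\mathcal{T})\cap Z}]\leq R/\lambda$, and $\abs{\mathcal{T}}\leq2R/\lambda$. By Markov's inequality, each of the first two claims fails with probability at most $\frac1{12}$.

Let $\mathcal{Y}$ consist of $y\geq1$ sets, and put $\mu:=\abs{\red(\mathcal{Y})}/\lambda$. Inequality~\eqref{eq:uniform} can fail for $\mathcal{Y}$ only if $\mu>16y\ln(2m)$ and $\abs{\red(\mathcal{Y})\cap Z}<\mu/2$. By the Chernoff bound, this has probability at most $e^{-\mu/8}\leq(2m)^{-2y}$. There are at most $m^y$ families of $y$ sets. So~\eqref{eq:uniform} fails with probability at most $\sum_{y\geq1}(4m)^{-y}\leq\frac13$.
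\end{proof}

\begin{lemma}\label{lem:converse}
Suppose that precedence-constrained MSSC has a randomized $\alpha$-approximation on instances with at most $13m$ vertices, at most $k$ hyperedges, and a partial order of height at most two. Then RBSC has a randomized $\mathcal{O}(\alpha\log^2(2m)\log^2(2k))$-approximation.
\end{lemma}

\begin{proof}
We work in rounds. Suppose that $k'\geq1$ blue elements are uncovered at the start of a round. Let $K:=\lceil k'/(I+1)\rceil$, and define $K'$ and $\ell$ by Lemma~\ref{lem:groups} with $q=k$. We try all possible values of $R$ and $i$, of which there are polynomially many.

In each trial, we draw $Z$ and, independently, distribute the uncovered blue elements at random over $K'$ groups. The MSSC instance has vertex set $\mathcal{X}\cup Z$, and each $z\in Z$ precedes the sets that contain it. Each group defines a hyperedge, which consists of the sets in $\mathcal{X}$ that contain an element of the group. We abandon the trial if $\abs Z>12m$ or if a hyperedge is empty. Otherwise, we compute an approximate ordering and take its shortest prefix that covers at least $K'/2$ hyperedges. The sets in this prefix form a \emph{candidate} $\mathcal{Y}$. The groups are disjoint, so every candidate covers at least
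\begin{equation}\label{eq:progress}
\frac{K'}2\geq\frac{k'}{4(I+1)\ell}
\end{equation}
new blue elements.

Consider a trial with the correct values of $R$ and $i$. With probability at least $\frac12\cdot\frac34\cdot\frac12$, the conclusions of Lemma~\ref{lem:sample} hold, $\mathcal{T}$ meets every hyperedge, and the ordering is $\alpha$-approximate. In this case, an ordering that begins with $\red(\mathcal{T})\cap Z$ and $\mathcal{T}$ has value at most $K'c(\mathcal{T})\leq14K'R/\lambda$. So the computed ordering covers half of the hyperedges within its first $28\alpha R/\lambda$ positions. The chosen prefix contains $\mathcal{Y}$ and, by the precedence constraints, all of $\red(\mathcal{Y})\cap Z$. Hence $c(\mathcal{Y})\leq28\alpha R/\lambda$, and~\eqref{eq:uniform} yields
\[
\abs{\red(\mathcal{Y})}\leq448\,\alpha\ln(2m)\,R.
\]

We repeat every trial $\mathcal{O}(\log(2k))$ times and add the candidate with the fewest red elements to the cover. If there is no candidate, we add all sets. There are at most $k$ rounds, so with probability at least $\frac12$ every round satisfies the last bound. By~\eqref{eq:progress}, the number of rounds is in fact $\mathcal{O}((I+1)\,\ell\log(2k))$. Summing over the rounds proves the claim.
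\end{proof}

Lemma~\ref{lem:converse} shows that (iii) implies (i) in Theorem~\ref{thm:equivalence}. Statement (iii) is a special case of (ii), and we showed in Section~\ref{sec:depth} that (i) implies (ii). This completes the proof of Theorem~\ref{thm:equivalence}.

Finally, suppose that there is an $\mathcal{O}(\abs V^{1/4-\varepsilon})$-approximation for partial orders of height two. By Lemma~\ref{lem:converse}, RBSC instances with $k\leq m$ can then be approximated within $\mathcal{O}(m^{1/4-\varepsilon}\log^4m)$. Together with (R4), this proves Theorem~\ref{thm:hardness}(b).

\section{Conclusion}\label{sec:conclusion}

Precedence-constrained MSSC was previously known to have an approximability exponent of at most $\frac12$ and, conditionally, at least $\frac1{12}$. We have narrowed this range to $[\frac14,\frac13]$, where the lower end is again conditional. The same bounds hold for the much more general scheduling problem of Happach and Schulz, even with release dates and covering requirements. For every larger fixed OR-depth, scheduling is equivalent, up to a factor of $\mathcal{O}(\log^3 n)$, to finding a cheapest satisfying assignment of a monotone circuit of the corresponding depth.

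The exact exponent remains open. By Theorem~\ref{thm:equivalence}, it is the exponent of red-blue set cover, so any improvement on either side for one of the three problems applies to all of them. It would also be interesting to derandomize the reductions and to reduce their polylogarithmic losses.

\end{document}
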